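# A direct proof of the motivic change of variables formula for singular Artin stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Satriano and Usatine proved a motivic change of variables formula for a birational morphism from a singular Artin stack to a variety, using resolution of singularities to reduce to their earlier theorem for smooth stacks. We prove the formula directly. Each fibre of the map on jets is covered by a linear space of jets of an atlas, and the formula follows by counting this space in two ways. The proof uses neither resolution nor any earlier change of variables formula, and it works in every characteristic.

## 1. Introduction

Let $k$ be an algebraically closed field. Throughout, $K$ denotes a field extension of $k$, and $R=K[[t]]$. For a morphism $\pi:\mathcal X\to Y$ and an arc $\varphi:\operatorname{Spec}R\to\mathcal X$, the relative height of [SU3] is

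$$
\begin{aligned}
\operatorname{ht}(\varphi)={}&\operatorname{len}H^0(L\varphi^*L_{\mathcal X/Y})-\operatorname{len}H^1(L\varphi^*L_{\mathcal X/Y})\\
&-\operatorname{len}\operatorname{coker}\bigl(H^0(L\varphi^*L\pi^*L_Y)_{\rm tor}\to H^0(L\varphi^*L_{\mathcal X})_{\rm tor}\bigr),
\end{aligned}\tag{1}
$$

where $\operatorname{len}$ is length over $R$. Arc spaces $J_\infty$ and their measures are recalled in §2.

**Theorem.** *Let $\mathcal X$ be a locally finite type Artin stack over $k$ with affine geometric stabilizers and separated diagonal. Let $Y$ be an irreducible finite type $k$-scheme of dimension $d$. Let $\pi:\mathcal X\to Y$ be an isomorphism over a non-empty smooth open subscheme $U\subset Y$. Let $\mathcal C\subset|J_\infty\mathcal X|$ be a cylinder, and put*

$$Y^\circ=J_\infty Y\smallsetminus J_\infty(Y\smallsetminus U),\qquad \mathcal C^\circ=\mathcal C\cap\pi^{-1}(Y^\circ).$$

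*Assume that $\mathcal C^\circ\to Y^\circ$ is bijective on isomorphism classes of $K$-points for every $K$. Let $f:J_\infty Y\to\mathbb Z\cup\{\infty\}$ be measurable. Then $\mathbb L^f$ is integrable if and only if $\mathbb L^{f\circ\pi-\operatorname{ht}}$ is $\mu_{\mathcal X,d}$-integrable on $\mathcal C^\circ$, and in that case*

$$\int_{J_\infty Y}\mathbb L^f\,d\mu_Y=\int_{\mathcal C^\circ}\mathbb L^{f\circ\pi-\operatorname{ht}}\,d\mu_{\mathcal X,d}.$$

**Previous results.** The change of variables formula is due to Kontsevich and Denef–Loeser [DL] for varieties, and to Yasuda [Ya] for Deligne–Mumford stacks. Satriano and Usatine proved it for smooth Artin stacks in characteristic zero [SU1], [SU2, Theorem 2.3]. They recently adapted that proof to positive characteristic [SU4, §3].

In characteristic zero, the Theorem is the main result of [SU3], namely Theorem 1.2 there, in its stronger form Theorem 8.3. The proof in [SU3] is the only one I know. It takes a functorial resolution $\mathcal Z\to\mathcal X$ and derives a change of variables formula for this map from the fibration theorem for schemes. It then applies [SU1] to $\mathcal Z\to Y$, and compares the two formulas by proving that heights are additive.

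**What is new.** We replace all of these steps, including the appeal to [SU1], by one computation (Proposition 4). Let $X\to\mathcal X$ be an atlas of relative dimension $r$. Along an arc, let $a$ be the sum of the orders of the non-zero elementary divisors of the differential of $X\to Y$. Let $b$ be the dimension of the automorphism group of a long truncation of the arc. Then $\operatorname{ht}=a-b$. For a suitable constant $c$, each fibre $F$ of the map on jets is covered by a linear space of dimension $rc+a$, and the fibres of this covering have class $\mathbb L^{rc+b}$. Hence $[F]=\mathbb L^{a-b}$.

We never need the structure of $F$ as a stack, and constructibility of the height is a consequence of the count. The argument also removes the characteristic zero hypothesis, which appears to be new for singular $\mathcal X$.

**Sources of ideas.** Lemma 1 is a standard spreading-out argument. Lemma 2 is Newton's method in the style of Tougeron and Elkik [El]. Linearizing near an arc comes from [DL]. The treatment of automorphisms follows the idea of [SU1, §4]. Atlases that are surjective on field-valued points were used in this subject in [Ba] and [SU3]. All the lemmas are proved below, and we take only definitions from [SU1–SU4].

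## 2. Definitions and standard facts

Stacks are algebraic, locally of finite type over a field, and have affine stabilizers. They are also quasi-separated. This convention is implicit in [SU3], where it is needed to define their classes.

**Classes.** Put $K_0(\mathrm{St}_K)=K_0(\mathrm{Var}_K)[\mathbb L^{-1},(\mathbb L^i-1)^{-1}:i\ge1]$. The powers of $\mathbb L$ in this ring are distinct, as the Euler–Poincaré polynomial shows.

**(I)** A constructible subset $A$ of a finite type $K$-stack is a finite disjoint union of locally closed substacks $[Z_i/\mathrm{GL}_N]$, with $Z_i$ schemes ([Kr, Proposition 3.5.9], [HR, Proposition 2.6]). We call $Z=\bigsqcup Z_i\to A$ a *piecewise torsor*. The class $[A]=[Z]/[\mathrm{GL}_N]\in K_0(\mathrm{St}_K)$ is well defined, additive, and multiplicative in $\mathrm{GL}_N$-torsors [Ek, Proposition 1.1, Theorem 1.2].

The ring $K_0(\mathrm{St}_k)$ maps to the usual completion $\widehat{\mathscr M}_k$, which carries a non-archimedean norm. One has $\|[A]\|=\exp(\dim A)$. This is classical for schemes and follows in general from (I).

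**Arcs.** The jet stack $J_n\mathcal X$ sends a $k$-algebra $\Lambda$ to $\mathcal X(\Lambda[t]/t^n)$. It is the stack $\mathscr L_{n-1}(\mathcal X)$ of [SU3]. Put $J_\infty\mathcal X=\varprojlim J_n\mathcal X$, so that $J_\infty\mathcal X(K)=\mathcal X(R)$. We write $\theta_n$ for truncation and $\varphi_n=\theta_n\varphi$. A morphism and the maps it induces on jets and arcs are denoted by the same letter.

**(II)** A finite type stack $\mathcal X$ has a smooth cover $p:X\to\mathcal X$, with $X$ affine, such that every $K$-point of $\mathcal X$ lifts to a $K$-point of $X$ ([Pi]; see [DH, Theorem 1.2]).

Multiplying the connected components of $X$ by affine spaces, we make the relative dimension constant. We call such a cover an *atlas*. By smoothness, every lift to $X$ of a truncation of an arc extends to a lift of the arc. In particular, every arc lifts to $X$ over the same field.

A *cylinder of level $\ell$* is the preimage in $|J_\infty\mathcal X|$ of a locally constructible subset of $|J_\ell\mathcal X|$. It is *small* if its arcs lie in a quasi-compact open substack. The truncations of a small cylinder are constructible, by Greenberg's theorem on an atlas [CNS, Chapter 5, Corollary 1.5.7] and Chevalley's theorem.

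Small cylinders are *compact*: every cover by cylinders has a finite subcover. Indeed, the arc scheme of an atlas is affine, hence compact in the constructible topology.

**Measure** ([SU3, §5]). A small cylinder $B$ is *convergent* if the limit

$$\mu(B)=\lim_n\,[\theta_nB]\,\mathbb L^{-nd}$$

exists in $\widehat{\mathscr M}_k$. Call a set *$\varepsilon$-thin* if it is covered by convergent cylinders whose measures have norm $<\varepsilon$. Subsets and unions of $\varepsilon$-thin sets are $\varepsilon$-thin.

An *$\varepsilon$-approximation* of a set $E$ is a convergent cylinder $B$ such that the symmetric difference $E\triangle B$ is $\varepsilon$-thin. The set $E$ is *measurable* if it has an $\varepsilon$-approximation for every $\varepsilon>0$. Compactness and $\|[A]\|=\exp(\dim A)$ show that the measures of two $\varepsilon$-approximations differ by less than $\varepsilon$. So there is a unique element $\mu(E)=\mu_{\mathcal X,d}(E)$ with

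$$\|\mu(E)-\mu(B)\|<\varepsilon\quad\text{for all $\varepsilon$ and all $\varepsilon$-approximations $B$ of $E$.}\tag{2}$$

A function $f$ is *measurable* if $f^{-1}(l)$ is measurable for every $l\in\mathbb Z$. If in addition $\sum_{l\in\mathbb Z}\mathbb L^l\mu(f^{-1}(l))$ converges, then $\mathbb L^f$ is *integrable* and this sum is its integral. For the scheme $Y$ these definitions give the classical measure $\mu_Y$, of which we use the following properties [CNS, Chapter 6, §§2–3].

**(III)** Cylinders in $J_\infty Y$ are convergent, measurable sets form a Boolean algebra, and $J_\infty(Y\smallsetminus U)$ has measure zero. If a measurable set $E$ is a countable disjoint union of measurable sets $E_i$, then $\mu_Y(E_i)\to0$ and $\mu_Y(E)=\sum\mu_Y(E_i)$.

## 3. Three elementary lemmas

**Lemma 1 (counting by fibres).** *Let $\mathcal A\to\mathcal B$ be a morphism of finite type $K$-stacks that maps a constructible set $A$ into a constructible set $B$. Suppose that for every field-valued point $\beta\in B(K')$, the fibre $A_\beta$ has class $\mathbb L^{j(\beta)}$ in $K_0(\mathrm{St}_{K'})$ for some $j(\beta)\in\mathbb Z$.*

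*(a) If $\mathcal B$ is a scheme, then $j$ is a constructible function on $B$.*

*(b) If $j$ is constant, then $[A]=\mathbb L^j[B]$.*

*Proof.* First let $\mathcal B$ be a scheme, and choose a piecewise torsor $Z\to A$. Let $V\subset B$ be an integral locally closed subscheme with generic point $\beta$, and put $j=j(\beta)$. By hypothesis,

$$s\,[Z_\beta]=s\,\mathbb L^j[\mathrm{GL}_N]\quad\text{in }K_0(\mathrm{Var}_{K(V)})$$

for a suitable product $s$ of factors $\mathbb L$ and $\mathbb L^i-1$. This equality follows from finitely many isomorphisms and scissor relations, all of which spread out. After shrinking $V$, it therefore holds in $K_0(\mathrm{Var}_V)$ with $Z_V$ in place of $Z_\beta$.

Restricting to the points of $V$ shows that $j$ is constant on $V$. Forgetting the map to $V$ gives $[A_V]=\mathbb L^j[V]$. Noetherian induction now proves (a), and proves (b) when $\mathcal B$ is a scheme. For general $\mathcal B$, pull back along a piecewise torsor over $B$ and cancel the class of its group. ∎

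**Lemma 2 (Newton's method).** *Let $X\to S$ be a morphism of affine finite type $k$-schemes. Suppose it is smooth of constant relative dimension $\rho$ on $\{h\ne0\}$, where $h\in\mathcal O(X)$. Fix $e\ge0$. Every sufficiently large integer $c>e$ has the following properties for all $K$.*

*(a) Let $n>2c$ and $s\in S(R)$. If $\xi\in X(R/t^n)$ lies over $s_n$ and $\operatorname{ord}h(\xi)=e$, then there is $x\in X(R)$ over $s$ with $x\equiv\xi \pmod{t^{n-c}}$.*

*(b) If $x\in X(R)$ and $\operatorname{ord}h(x)=e$, then $\operatorname{len}(x^*\Omega_{X/S})_{\rm tor}\le c$.*

*Proof.* (a) Write $\mathcal O(X)=\mathcal O(S)[z_1,\dots,z_N]/I$, and lift $h$ to the polynomial ring. By smoothness, the differential $I/I^2\to\mathcal O(X)^N$ has a left inverse after inverting $h$. Clearing denominators gives $q\ge1$ and $\sigma_1,\dots,\sigma_N\in I$ such that

$$h^qP\equiv\sum_i\sigma_i\,\partial P/\partial z_i\pmod{I^2}\qquad\text{for all }P\in I.$$

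Take $c\ge qe$, evaluate coefficients at $s$, and lift $\xi$ to $z\in R^N$. Then $I(z)\subset t^nR$. Put

$$z'=z-\sigma(z)/h(z)^q.$$

We have $z'\equiv z\pmod{t^{n-c}}$, so $\operatorname{ord}h(z')=e$. Taylor's formula and the congruence above give $I(z')\subset t^{2n-2c}R\subset t^{n+1}R$. Iterating produces a sequence that converges to the required $x$.

(b) The $\rho$-th Fitting ideal of $\Omega_{X/S}$ contains a power of $h$. Its order along $x$ is $\operatorname{len}(x^*\Omega_{X/S})_{\rm tor}$. ∎

Call a jet *liftable* if it is the truncation of an arc after some field extension.

**Lemma 3 (liftable jets).** *In Lemma 2, let $S=\operatorname{Spec}k$ and let $X\subset\mathbb A^N$ be a closed embedding. Let $n\ge3c$ and $m=n-c$.*

*(a) A liftable jet $\xi\in X(R/t^n)$ with $\operatorname{ord}h(\xi)=e$ lifts to $X(R)$.*

*(b) Let $x\in X(R)$ satisfy $\operatorname{ord}h(x)=e$, and put $T=\operatorname{Hom}_R(x^*\Omega_X,R)\subset R^N$. The liftable jets in $X(R/t^n)$ that are congruent to $x$ modulo $t^m$ are exactly the jets $x+t^mv$ with $v\in T/t^cT\subset(R/t^c)^N$.*

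*Proof.* (a) Since $2n\ge n+c$, the lifts of $\xi$ to $X(R/t^{n+c})$ are the solutions of an affine-linear system over $K$. This system is solvable over an extension of $K$, hence over $K$. Apply Lemma 2(a) to a solution.

(b) Let $\mathrm{Jac}$ be the Jacobian matrix at $x$ of a system of equations for $X$. Then $T=\ker\mathrm{Jac}$, which is a direct summand of $R^N$. By Taylor's formula, $x+t^mv$ satisfies the equations modulo $t^{2m}$ if and only if $\mathrm{Jac}\cdot v\equiv0\pmod{t^m}$.

If $v\in T$, Lemma 2(a) therefore gives an arc congruent to $x+t^mv$ modulo $t^{2m-c}$, and $2m-c\ge n$.

Conversely, by (a) it suffices to consider an arc $x+t^mv\in X(R)$. Then $\mathrm{Jac}\cdot v\equiv0\pmod{t^m}$. The non-zero elementary divisors of $\mathrm{Jac}$ divide $t^c$, by Lemma 2(b). Hence $v\in T+t^{m-c}R^N\subset T+t^cR^N$. ∎

## 4. The fibre computation

**Proposition 4.** *Let $\pi:\mathcal X\to Y$ be a morphism from a finite type $k$-stack with separated diagonal to a closed subscheme $Y\subset\mathbb A^M$. Let $h\in\mathcal O(Y)$. Suppose that $\{h\neq0\}\subset Y$ is smooth of pure dimension $d$, and that $\pi$ is an open immersion over it.*

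*Let $B\subset|J_\infty\mathcal X|$ be a cylinder on which $\operatorname{ord}h$ has a constant finite value $e$, and put $D=\pi(B)$. Suppose that $B\to D$ is bijective on isomorphism classes of $K$-points for every $K$.*

*Then $D$ is a cylinder, and the following holds for all large $n$ and all $K$. Every $K$-point $\eta$ of $\theta_nD$ equals $\pi(\varphi)_n$ for some $\varphi\in B(K)$. For every such $\varphi$, the fibre of $\theta_nB\to\theta_nD$ over $\eta$ has class $\mathbb L^{\operatorname{ht}(\varphi)}$ in $K_0(\mathrm{St}_K)$.*

*Proof.* Choose an atlas $p:X\to\mathcal X$ of relative dimension $r$ and a closed embedding $X\subset\mathbb A^N$. Put $g=\pi p$. On $\{h\ne0\}$ the morphism $g$ is smooth of relative dimension $r$.

The group algebraic space $G=\underline{\operatorname{Aut}}(p)$ is separated and of finite type over $X$, and it is trivial over $\{h\ne0\}$. Its unit section is therefore cut out by a coherent ideal $\mathcal I$ with $h^q\mathcal I=0$ for some $q$.

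Fix $c\ge qe$ so large that Lemma 2 holds for each of $X\to Y$, $X\to\operatorname{Spec}k$ and $Y\to\operatorname{Spec}k$. Let $B$ have level $\ell$, and take

$$n\ge\max(3c,\ell+c),\qquad m=n-c.$$

**Step 1. Nearby arcs have nearby lifts.** Let $\psi\in B(K)$ and $y\in Y(R)$ satisfy $y_n=\pi(\psi)_n$. Lift $\psi$ to $X$ and apply Lemma 2(a) to $g$. This gives an arc $\psi'\in\mathcal X(R)$ with $\pi(\psi')=y$ and $\psi'_m\cong\psi_m$. Since $m\ge\ell$, we have $\psi'\in B(K)$.

Hence $D=\theta_n^{-1}(\pi(\theta_nB))$, which is a cylinder. By injectivity we also obtain

$$\varphi,\psi\in B(K),\quad \pi(\varphi)_n=\pi(\psi)_n\quad\Longrightarrow\quad\varphi_m\cong\psi_m.\tag{3}$$

By Lemma 3(a), a $K$-point $\eta$ of $\theta_nD$ lifts to $Y(R)$. The lift lies in $D(K)$, so it comes from $B(K)$. For the rest of the proof fix any $\varphi\in B(K)$ with $\pi(\varphi)_n=\eta$. Write $\varphi=p(x)$ with $x\in X(R)$, and put $y=g(x)$.

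**Step 2. The height is $a-b$.** Let $T=\operatorname{Hom}_R(x^*\Omega_X,R)$, and let $dg:T\to R^M$ be the differential of $g$ at $x$. Define

$$a=\operatorname{len}(\operatorname{coker}dg^\vee)_{\rm tor},\qquad \omega=\operatorname{coker}(x^*\Omega_X\to x^*\Omega_{X/\mathcal X}),\qquad b=\operatorname{len}\omega.$$

For $S=Y$ or $S=\operatorname{Spec}k$, the transitivity triangle of $X\to\mathcal X\to S$ gives an exact sequence

$$0\to H^0(L\varphi^*L_{\mathcal X/S})\to x^*\Omega_{X/S}\to x^*\Omega_{X/\mathcal X}\to H^1(L\varphi^*L_{\mathcal X/S})\to0.$$

The module $x^*\Omega_{X/\mathcal X}$ is free. For $S=Y$, the middle map becomes an isomorphism after inverting $t$. So the three modules in (1) have finite length, and they are, in order,

$$(x^*\Omega_{X/Y})_{\rm tor},\qquad\omega,\qquad Q=\operatorname{coker}\bigl((y^*\Omega_Y)_{\rm tor}\to(x^*\Omega_X)_{\rm tor}\bigr).$$

The map $y^*\Omega_Y\to x^*\Omega_X$ is injective after inverting $t$, so only torsion elements have torsion image. Thus $Q$ is the image of $(x^*\Omega_X)_{\rm tor}$ in $x^*\Omega_{X/Y}$. Since $T^\vee=x^*\Omega_X/\text{torsion}$, it follows that

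$$\operatorname{coker}dg^\vee=x^*\Omega_{X/Y}/Q.$$

This module has rank $r$, and its torsion has length $a=\operatorname{len}(x^*\Omega_{X/Y})_{\rm tor}-\operatorname{len}Q$. Therefore

$$\operatorname{ht}(\varphi)=a-b.\tag{4}$$

Moreover $a\le c$ by Lemma 2(b). Putting $dg$ in Smith normal form, we get

$$\dim_K\ker\bigl(dg:T/t^cT\to(R/t^c)^M\bigr)=rc+a.\tag{5}$$

**Step 3. The automorphism group of $\varphi_m\in J_m\mathcal X(K)$ is $\mathbb G_a^b$.** The $R$-group $G_x=\underline{\operatorname{Aut}}(\varphi)$ is the fibre of $X\times_{\mathcal X,\varphi}\operatorname{Spec}R\to X_R$ over the section $x$. Its cotangent module along the unit section is therefore $\omega$. The ideal of the unit section is killed by $t^c$, and hence so is $\omega$.

Let $\Lambda$ be a $K$-algebra and $\gamma\in G_x(\Lambda[t]/t^m)$. The ideal of $\Lambda[t]/t^m$ generated by $\gamma^{-1}\mathcal I$ is killed by $t^c$, so it lies in $(t^{m-c})$. In other words, $\gamma\equiv1\pmod{t^{m-c}}$. The ideal $(t^{m-c})$ has square zero, because $m\ge2c$. Hence, as groups and functorially in $\Lambda$,

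$$G_x(\Lambda[t]/t^m)=\operatorname{Hom}_R\bigl(\omega,\,t^{m-c}\Lambda[t]/t^m\bigr)\cong\operatorname{Hom}_R(\omega,R/t^c)\otimes_K\Lambda\cong\Lambda^b.$$

**Step 4. Counting in two ways.** Let $\mathcal F$ be the fibre of $J_n\mathcal X\to J_nY$ over $\eta$. Let $F\subset|\mathcal F|$ be the preimage of $\theta_nB$. We must compute $[F]$. Consider the $K$-scheme

$$W=\{\xi\in (J_nX)_K:\ \xi_m=x_m,\ g(\xi)=\eta\},$$

and let $A\subset W$ be the preimage of $F$ under $p:W\to\mathcal F$.

*First count.* The set $A$ consists of the liftable jets in $W$. Indeed, if $p(\xi)$ is liftable, then so is $\xi$, because $p$ is smooth. Conversely, an arc lifting $\xi\in W$ maps into $B$, because $m\ge\ell$.

We have $g(x+t^mv)\equiv y+t^m\,dg(v)\pmod{t^n}$. So Lemma 3(b), applied over all extensions of $K$, identifies $A$ with the affine space attached to the kernel in (5). Thus

$$[A]=\mathbb L^{rc+a}.$$

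*Second count.* Let $\psi\in F(K')$. The fibre $A_\psi=W_\psi$ parametrizes pairs $(\xi,\iota)$, where $\xi\in J_nX$ satisfies $\xi_m=x_m$ and $\iota$ is an isomorphism $p(\xi)\cong\psi$. Reducing $\iota$ modulo $t^m$ defines a morphism

$$A_\psi\longrightarrow\underline{\operatorname{Isom}}(\varphi_m,\psi_m).$$

The target is non-empty by (3), applied over an extension of $K'$. By Step 3 it is a $\mathbb G_a^b$-torsor over the field $K'$, so it is isomorphic to $\mathbb A^b$.

A fibre of this morphism parametrizes the lifts, from modulo $t^m$ to modulo $t^n$, of a point of $X\times_{\mathcal X,\psi}\operatorname{Spec}K'[t]/t^n$. This algebraic space is smooth of relative dimension $r$ over $K'[t]/t^n$. Since $2m\ge n$, the lifts form an affine space of dimension $r(n-m)=rc$.

Lemma 1(b) gives $[A_\psi]=\mathbb L^{rc+b}$. Applied again, to $A\to F$, it gives

$$[A]=\mathbb L^{rc+b}[F].$$

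Comparing the two counts and using (4), we obtain $[F]=\mathbb L^{a-b}=\mathbb L^{\operatorname{ht}(\varphi)}$. ∎

## 5. Proof of the Theorem

We return to the hypotheses of the Theorem. They imply that $\pi:\mathcal C^\circ\to Y^\circ$ is a bijection of sets. For $E\subset Y^\circ$, write $\widetilde E=\mathcal C\cap\pi^{-1}(E)$. If $E$ is a cylinder, then so is $\widetilde E$.

Call a cylinder $D\subset Y^\circ$ *good of height $j$* if $\widetilde D$ is small, $\operatorname{ht}=j$ on $\widetilde D$, and every cylinder $D'\subset D$ satisfies

$$[\theta_n\widetilde{D'}]=\mathbb L^j[\theta_nD']\qquad\text{for }n\gg0.\tag{6}$$

Subcylinders of good cylinders are good.

**Corollary 5.** *The set $Y^\circ$ is a countable disjoint union of good cylinders.*

*Proof.* Let $\varphi\in\mathcal C^\circ$. Choose an affine open $Y'\subset Y$ and a quasi-compact open $\mathcal X'\subset\pi^{-1}(Y')$ through which $\varphi$ factors. Choose $h\in\mathcal O(Y')$ that vanishes on $Y'\smallsetminus U$ and has finite order $e$ along $\varphi$. Put

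$$B=\mathcal C\cap|J_\infty\mathcal X'|\cap\{\operatorname{ord}h=e\},\qquad D=\pi(B).$$

Then $B\subset\mathcal C^\circ$, so $B=\widetilde D$ by injectivity. Hence Proposition 4 applies to $B$ and $\mathcal X'\to Y'$.

By Lemma 1(a), applied for one large $n$, the height on $B$ is the pullback of a constructible function on $\theta_nD$. So $D$ is a finite union of cylinders over each of which the height is constant. These cylinders are good. Indeed, for a subcylinder $D'$ of one of them and $n\gg0$, the set $\theta_n\widetilde{D'}$ is the full preimage of $\theta_nD'$ in $\theta_nB$, and Proposition 4 and Lemma 1(b) give (6).

Thus good cylinders cover $Y^\circ$. Since $Y^\circ$ is a countable union of cylinders, compactness gives a countable subcover. Remove from each member the preceding ones. ∎

To pass from cylinders to integrals we need only the following formal lemma.

**Lemma 6.** *On any stack, the measure $\mu$ has the following properties.*

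*(a) A measurable set $E$ is $\varepsilon$-thin if and only if $\|\mu(E)\|<\varepsilon$. In particular, $\|\mu\|$ is monotone on measurable sets.*

*(b) Let $(E_i)$ be a countable family of sets that have pairwise disjoint $\varepsilon$-approximations for every $\varepsilon$. Then $E=\bigcup E_i$ is measurable if and only if $\mu(E_i)\to0$, and in that case $\mu(E)=\sum\mu(E_i)$.*

*Proof.* (a) If $E$ is $\varepsilon$-thin, apply (2) with $B=\varnothing$. If $\|\mu(E)\|<\varepsilon$, then any $\varepsilon$-approximation $B$ has $\|\mu(B)\|<\varepsilon$, and $E\subset B\cup(E\triangle B)$.

(b) Fix $\varepsilon$ and pairwise disjoint $\varepsilon$-approximations $B_i$ of the $E_i$.

Suppose that $\mu(E_i)\to0$. By (a), $E_i$ is $\varepsilon$-thin for $i$ outside a finite set $I$. Then $\bigsqcup_{i\in I}B_i$ is an $\varepsilon$-approximation of $E$. Its measure is $\sum_{i\in I}\mu(B_i)$, which is within $\varepsilon$ of $\sum_i\mu(E_i)$.

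Conversely, let $B$ be an $\varepsilon$-approximation of $E$. Then $B\triangle\bigcup_iB_i$ is $\varepsilon$-thin. By compactness, $B$ is covered by an $\varepsilon$-thin set together with finitely many of the $B_i$. For every other $i$, both $B_i\cap B$ and $B_i\smallsetminus B$ are $\varepsilon$-thin. Hence $E_i$ is $\varepsilon$-thin, and $\|\mu(E_i)\|<\varepsilon$. ∎

*Proof of the Theorem.* Write $Y^\circ=\bigsqcup_iD_i$ with $D_i$ good of height $j_i$.

Let $E\subset D_i$ be measurable. Take an $\varepsilon$-approximation of $E$, together with cylinders of measure of norm $<\varepsilon$ that cover the symmetric difference. By (III) and Lemma 6(a), we may intersect all of these with $D_i$. By (6), their preimages in $\mathcal C$ give an $\varepsilon\exp(j_i)$-approximation of $\widetilde E$ contained in $\widetilde D_i$. So $\widetilde E$ is measurable, and

$$\mu_{\mathcal X,d}(\widetilde E)=\mathbb L^{j_i}\mu_Y(E).\tag{7}$$

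For $l\in\mathbb Z$, put

$$E_{i,l}=D_i\cap f^{-1}(l),\qquad u_{i,l}=\mathbb L^l\mu_Y(E_{i,l}).$$

By (III), for each $l$ we have a convergent sum

$$\mathbb L^l\mu_Y(f^{-1}(l))=\sum_iu_{i,l}.\tag{8}$$

Let $f'=f\circ\pi-\operatorname{ht}$ on $\mathcal C^\circ$. Then $f'^{-1}(l)=\bigsqcup_i\widetilde E_{i,l+j_i}$, and the pieces have approximations inside the disjoint cylinders $\widetilde D_i$. By Lemma 6(b) and (7), this set is measurable if and only if $u_{i,l+j_i}\to0$ as $i\to\infty$. In that case

$$\mathbb L^l\mu_{\mathcal X,d}(f'^{-1}(l))=\sum_iu_{i,l+j_i}.\tag{9}$$

In both (8) and (9), the norm of the sum is the maximum of the norms of its terms, by Lemma 6(a) and the ultrametric inequality. Hence integrability of $\mathbb L^f$ and integrability of $\mathbb L^{f'}$ are equivalent to the same condition: for every $\varepsilon$, only finitely many pairs $(i,l)$ have $\|u_{i,l}\|\ge\varepsilon$. When this condition holds, both integrals equal $\sum_{i,l}u_{i,l}$. ∎
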